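\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,enumitem}
\usepackage[letterpaper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\mass}[1]{\lVert#1\rVert}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hc}{h_{\mathrm{top}}^{\,c}(\phi)}
\newcommand{\av}{\mathrm{av}}
\newcommand{\Areg}{A^+_{\mathrm{reg}}}

\begin{document}
\title[Maximal entropy by counting returns]{Measures of Maximal Entropy on Noncompact Rank One Manifolds: A Proof by Counting Returns}
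\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a complete manifold of nonpositive curvature that has a closed rank one geodesic and a non-elementary deck group of finite critical exponent. F.~Liu and X.~Liu showed that the entropy of its geodesic flow is the critical exponent, that a measure of maximal entropy exists exactly when the Bowen--Margulis--Sullivan (BMS) measure is finite, and that it is then the normalized BMS measure.

We give a short proof of this theorem. Two estimates for the number of returns to a compact set show that the endpoints of rank one vectors typical for a maximizing measure carry every conformal density of critical dimension. Finiteness and uniqueness then follow from Fatou's lemma and bounded convergence. The proof needs no unstable partitions, no conditional measures on leaves, no Hopf--Tsuji--Sullivan dichotomy, and no separate treatment of the singular set.
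\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The geodesic flow of a closed negatively curved manifold has exactly one invariant probability of maximal entropy, and this probability can be built from conformal measures on the ideal boundary \cite{Bowen74,Sullivan79}. Knieper proved the same for closed rank one manifolds of nonpositive curvature \cite{Knieper98}, and Ricks for compact rank one locally CAT(0) spaces \cite{Ricks21}. The boundary construction still makes sense on a noncompact manifold, but the resulting Bowen--Margulis--Sullivan (BMS) measure can have infinite mass.

In pinched negative curvature, Otal and Peign\'e showed that this is the only obstruction to the existence of a measure of maximal entropy \cite{OP04}. They compare conditional measures on a measurable partition subordinate to the unstable foliation. Their method was later extended to potentials \cite{PPS15} and to CAT($-1$) spaces \cite{DT23}. Under the additional hypothesis of strong positive recurrence, counting methods for noncompact flows with expansivity properties give existence \cite{FSV25,CTW26} and uniqueness \cite{CTW26}.

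F.~Liu and X.~Liu recently obtained the full characterization for noncompact rank one manifolds \cite{LL26}. Theirs is the only earlier proof we know in this generality. For measures on the regular set, they rebuild the Otal--Peign\'e partitions without uniform contraction. For measures on the singular set, they count returns to a compact set, with different arguments for convergent and divergent groups. Both parts rely on the Hopf--Tsuji--Sullivan (HTS) dichotomy of Link and Picaud \cite{LP16}. Their lower bound for the entropy uses Yang's free semigroups \cite{Yang19}.

The purpose of this article is to give a simpler proof of their result \cite[Theorem~1.1]{LL26}, which reads as follows.

\begin{theorem}[Liu--Liu]\label{thm:main}
Let $M=X/\Gamma$ be a complete connected smooth Riemannian manifold of dimension at least two and nonpositive sectional curvature, with universal cover $X$ and deck group $\Gamma$. Suppose that $M$ has a closed rank one geodesic, that $\Gamma$ is non-elementary, and that its critical exponent satisfies $0<\delta_\Gamma<\infty$. Let $m$ be the BMS measure of a Patterson--Sullivan density of dimension $\delta_\Gamma$.

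Write $H$ for the supremum of $h_\nu(\phi^1)$ over the probabilities $\nu$ invariant under the geodesic flow $\phi$, and $\hc$ for the supremum of the topological entropies of the compact flow-invariant sets. Then
\begin{displaymath}
  \hc=H=\delta_\Gamma .
\end{displaymath}
The supremum $H$ is attained if and only if $m$ is finite. In that case $\bar m=m/\mass m$ is the only flow-invariant probability with entropy $\delta_\Gamma$.
\end{theorem}

The proof compares two estimates for one quantity. For a compact set $A\subset T^1X$, put
\begin{displaymath}
  \Gamma_n(A)=\{\gamma\in\Gamma:\phi^nA\cap\gamma A\neq\emptyset\},
\end{displaymath}
and let $\Areg$ be the set of forward endpoints of the rank one vectors in $A$. If the projection of $A$ has positive mass for an ergodic probability of entropy $\delta_\Gamma$, then $e^{-\delta_\Gamma n}\#\Gamma_n(A)$ does not tend to zero (Proposition~\ref{prop:count}). If $\Areg$ is null for some conformal density of dimension $\delta_\Gamma$, then it does (Proposition~\ref{prop:shadow}). Hence, in the first situation, \emph{every} such density charges $\Areg$. A density can be restricted to any invariant set of positive measure, so $\Gamma\Areg$ must have full measure. Choosing $A$ to consist of typical vectors, we find that $m$-almost every orbit has the time averages of the maximizing probability. This forces $m$ to be finite and identifies it.

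Several ingredients come from earlier work. Proposition~\ref{prop:count} is a counting version of the argument in \cite[Section~4.4]{LL26}, where the return set is kept fixed while the sampling time grows; that argument descends from \cite{Bowen74,Knieper98}. Liu and Liu use it to exclude singular measures. Our main observation is that, together with Proposition~\ref{prop:shadow}, it handles all measures at once and also replaces the HTS dichotomy. The shadow estimate and the device of restricting a density go back to Sullivan \cite{Sullivan79}. The transfer of time averages is one half of Hopf's argument, in the rank one form due to Knieper. Further attributions accompany the proofs.

Besides textbook facts and the construction of $m$, we quote two lemmas of Ballmann on rank one axes and Katok's covering inequality. They are stated in Section~\ref{sec:preliminaries}. No result of \cite{LL26} is assumed.

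Section~\ref{sec:preliminaries} also sets up the notation. Section~\ref{sec:entropy} proves the first counting estimate and the equality of the entropies with $\delta_\Gamma$. Section~\ref{sec:uniqueness} computes the entropy of a finite BMS measure, proves the second estimate, and finishes the proof of Theorem~\ref{thm:main}.

\section{Notation and preliminaries}\label{sec:preliminaries}

The hypotheses of Theorem~\ref{thm:main} are in force throughout. As in \cite{LL26}, a non-elementary group has an infinite limit set and no fixed point in the ideal boundary $\partial X$. We abbreviate $\delta=\delta_\Gamma$ and $f=\phi^1$. The footpoint map is $\pi$, and $\pr:T^1X\to T^1M$ is the covering map. A unit vector $v$ determines the geodesic $c_v$ and, if $v\in T^1X$, the forward endpoint $v^+\in\partial X$. The balls $B(x,r)\subset X$ are closed.

Fix $a\in\Gamma$ with a rank one axis. Let $a^-$ and $a^+$ be its repelling and attracting endpoints, and choose $o$ on the axis. Put
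\begin{displaymath}
  |\gamma|=d(o,\gamma o),\qquad N(r)=\#\{\gamma\in\Gamma:|\gamma|\le r\},\qquad \Omega_D=\pi^{-1}B(o,D).
\end{displaymath}
Thus $\delta=\limsup_{r\to\infty}r^{-1}\log N(r)$, and $\sum_\gamma e^{-s|\gamma|}$ is finite for $s>\delta$ and infinite for $s<\delta$. Any ball of radius $r$ contains at most $N(2r)$ points of $\Gamma o$. By the triangle inequality,
\begin{equation}\label{eq:annulus}
  n-2D\le|\gamma|\le n+2D\qquad\text{if }A\subset\Omega_D\text{ and }\gamma\in\Gamma_n(A).
\end{equation}

\subsection{Rank one geometry}
We refer to \cite{Ballmann95} for the following facts. The distance $d(c(t),c'(t))$ between two geodesics $c,c'$ of $X$ is a convex function of $t$. If it is bounded on $\R$, then the geodesics differ by a time shift or bound a flat strip. A geodesic has rank one if it carries no nonzero parallel normal Jacobi field, and it then bounds no flat strip. A segment, ray or vector has rank one if its complete geodesic does. The rank one vectors form an open $\Gamma$-invariant set $\Reg\subset T^1X$.

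In the compact space $\overline X=X\cup\partial X$, the truncated cones
\begin{displaymath}
  \{z\in\overline X:d(o,z)>r,\ \angle_o(z,\xi)<1/r\},\qquad r\ge2,
\end{displaymath}
form a basis of open neighborhoods of $\xi\in\partial X$. Note that such a cone contains $z$ as soon as it meets the segment $[o,z]$.

We use two lemmas of Ballmann \cite[Lemmas~III.3.1 and~III.3.3]{Ballmann95}, in the form recorded in \cite[Lemmas~2.1 and~2.4]{LP16}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} There are disjoint neighborhoods $U$ of $a^-$ and $V$ of $a^+$ in $\overline X$ such that any $x\in U$ and $y\in V$ are joined by a geodesic, and every geodesic from $x$ to $y$ has rank one and meets $B(o,1)$.
\item\label{B2} For $\xi\in\partial X$ and $k\to+\infty$, we have $a^k\xi\to a^+$ unless $\xi=a^-$, and $a^{-k}\xi\to a^-$ unless $\xi=a^+$.
\end{enumerate}
We shrink $U$ and $V$ to truncated cones and keep them fixed. In \ref{B1}, the geodesic meets $B(o,1)$ between $x$ and $y$. Otherwise convexity would put one of the two points, say $x$, within distance one of $[o,y]$, whereas $d(o,x)>2$ and $\angle_o(x,y)$ is obtuse.

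The next lemma is the usual finite correction; compare \cite[proof of Proposition~1]{LP16}.

\begin{lemma}\label{lem:correction}
There is a finite set $F\subset\Gamma$ such that $FU$ and $FV$ both contain $\partial X$. Given $D>0$, for every $x\in X$ far enough from $o$ there are $g,g'\in F$ with $B(x,D)\subset gU\cap g'V$.
\end{lemma}

\begin{proof}
Since $\Gamma$ does not fix $a^+$, every orbit in $\partial X$ contains a point other than $a^+$, and so meets $U$ by \ref{B2}. Likewise it meets $V$. Compactness of $\partial X$ gives $F$. If the second assertion failed, it would fail along a sequence $x_j$ converging to some $\xi\in\partial X$. Choose $g,g'\in F$ with $\xi\in gU\cap g'V$. Every sequence within distance $D$ of $(x_j)$ also converges to $\xi$. Hence $B(x_j,D)\subset gU\cap g'V$ for large $j$, a contradiction.
\end{proof}

The following observation is due to Knieper \cite[Proposition~4.1]{Knieper98}. We include its proof.

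\begin{lemma}\label{lem:asymptotic}
Let $v\in\Reg$, and suppose that $\pr v$ is forward recurrent. If $w\in T^1X$ and $w^+=v^+$, then there is $s\in\R$ such that $d(c_v(t+s),c_w(t))\to0$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
For each $s$, the function $\Delta_s(t)=d(c_v(t+s),c_w(t))$ is convex and bounded on $[0,\infty)$, hence nonincreasing. Choose $t_j\to+\infty$ and $\gamma_j\in\Gamma$ with $\gamma_j\phi^{t_j}v\to v$. Along a subsequence, $\gamma_j\phi^{t_j}w$ converges to a vector $u$, and $d(c_v(t),c_u(t))\le\Delta_0(0)$ for all $t\in\R$. As $c_v$ bounds no flat strip, $u=\phi^sv$ for some $s$. Then $\Delta_s(t_j)\to0$, and monotonicity finishes the proof.
\end{proof}

\subsection{Conformal densities and the BMS measure}
Let $\beta_\xi(x,y)=\lim_{z\to\xi}\bigl(d(x,z)-d(y,z)\bigr)$ be the Busemann cocycle. By a \emph{conformal density} we mean any family $(\mu_x)_{x\in X}$ of nonzero finite Borel measures on $\partial X$ with
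\begin{displaymath}
  \gamma_*\mu_x=\mu_{\gamma x}\quad(\gamma\in\Gamma),\qquad
  \frac{\dd\mu_x}{\dd\mu_y}(\xi)=e^{-\delta\beta_\xi(x,y)} .
\end{displaymath}
We also regard these as measures on $\overline X$. The inequality $|\beta_\xi(x,y)|\le d(x,y)$ gives, for Borel sets $E$,
\begin{equation}\label{eq:translate}
  \mu_o(\gamma E)\ge e^{-\delta|\gamma|}\mu_{\gamma o}(\gamma E)=e^{-\delta|\gamma|}\mu_o(E).
\end{equation}
In particular $\Gamma$ preserves null sets, so $\mu_o(U)>0$ and $\mu_o(V)>0$ by Lemma~\ref{lem:correction}.

Let $(\sigma_x)$ be the density fixed in Theorem~\ref{thm:main}. Denote by $\partial^2X$ the set of pairs of boundary points joined by a geodesic. For such a pair, the geodesics from $\xi$ to $\eta$ fill a closed convex set $P=P(\xi,\eta)$, which we equip with the volume $\vol_P$ of its own dimension. The number $G_o(\xi,\eta)=\beta_\xi(o,z)+\beta_\eta(o,z)$ is the same for all $z\in P$. Writing $v_{z,\eta}$ for the unit vector at $z$ directed to $\eta$, set
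\begin{displaymath}
  \widetilde m(E)=\int_{\partial^2X}e^{\delta G_o(\xi,\eta)}\vol_{P(\xi,\eta)}\{z:v_{z,\eta}\in E\}\dd\sigma_o(\xi)\dd\sigma_o(\eta).
\end{displaymath}
This measure on $T^1X$ does not depend on $o$ and is invariant under $\Gamma$ and the flow; see \cite{Knieper98} and \cite[Section~6]{LP16}. The measure it induces on $T^1M$ is the BMS measure $m$. It is nonzero by \ref{B1}, since $\sigma_o(U)\sigma_o(V)>0$.

The only further property of $m$ that we need is the bound
\begin{equation}\label{eq:marginal}
  \widetilde m\{v\in\Omega_D:v^+\in E\}\le C_D\,\sigma_o(E)\qquad(E\subset\partial X\text{ Borel}).
\end{equation}
It is proved in the same way as local finiteness in \cite[Section~2.3]{LL26}. Suppose that $P=P(\xi,\eta)$ meets $B(o,D)$. Then $G_o(\xi,\eta)\le2D$. Take $z\in B(o,D+1)$ in the relative interior of $P$. The set $P\cap B(o,D)$ lies in the image under $\exp_z$ of the ball of radius $2D+1$ in $T_zP$. By compactness, $\exp_z$ has a Lipschitz constant on this ball that depends only on $D$. So $\vol_P(P\cap B(o,D))$ is bounded in terms of $D$, and \eqref{eq:marginal} follows. In particular, $m$ is finite on compact sets.

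\subsection{Standard facts on entropy}
For $v,w\in T^1M$ and $n\ge1$, put
\begin{displaymath}
  d_n(v,w)=\max_{0\le t\le n}d(c_v(t),c_w(t)).
\end{displaymath}
The metric $d_1$ is continuous and dominates the distance between footpoints, so its closed balls are compact in the usual topology. It therefore induces that topology and is complete and separable. The $d_n$ are the Bowen metrics of $f$ associated with $d_1$.

Let $\nu$ be an $f$-ergodic probability and let $0<\kappa<1$. Write $\mathcal N_\nu(n,\rho,\kappa)$ for the least number of $d_n$-balls of radius $\rho$ whose union has measure greater than $\kappa$. Katok's covering inequality \cite[Theorem~1.1]{Katok80} holds for continuous maps of complete separable metric spaces \cite[Theorem~2.6]{Riquelme18}, and states that
\begin{equation}\label{eq:katok}
  h_\nu(f)\le\lim_{\rho\to0}\liminf_{n\to\infty}\frac1n\log\mathcal N_\nu(n,\rho,\kappa).
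\end{equation}

Every $f$-invariant probability is an integral $\nu=\int\nu_\omega\dd\lambda(\omega)$ of $f$-ergodic ones, and then \cite[Theorem~2.8.11]{PU10}
\begin{equation}\label{eq:decomposition}
  h_\nu(f)=\int h_{\nu_\omega}(f)\dd\lambda(\omega).
\end{equation}
The time average $\nu^{\av}=\int_0^1\phi^t_*\nu\dd t$ of an $f$-invariant probability is flow invariant. If $\nu$ is $f$-ergodic, the systems $(f,\phi^t_*\nu)$ are ergodic and mutually isomorphic, so \eqref{eq:decomposition} gives $h_{\nu^{\av}}(f)=h_\nu(f)$. On a compact invariant set, the topological entropy of $f$ is the supremum of the entropies of its ergodic probabilities \cite[Chapter~8]{Walters82}. Consequently
\begin{equation}\label{eq:variational}
  \hc\le H .
\end{equation}

\section{Entropy and orbit growth}\label{sec:entropy}

In this section we show that $\hc=H=\delta$. We prove the upper bound in a sharp form, which will be used again for uniqueness.

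\subsection{Counting returns and the upper bound}
The point of the next proposition is the strict inequality. As in \cite[Section~4.4]{LL26}, we look at an orbit only at multiples of a large time $T$. Each visit to $A$ then contributes a small factor to the count, while recording the visits costs a factor of two per observation.

\begin{proposition}\label{prop:count}
Let $\nu$ be an $f$-ergodic probability, let $A\subset T^1X$ be compact with $\nu(\pr A)>0$, and let $s>0$. If $e^{-sn}\#\Gamma_n(A)\to0$ as $n\to\infty$, then $h_\nu(f)<s$.
\end{proposition}

\begin{proof}
Put $p=\nu(\pr A)$. Choose $\eps\in(0,1)$ with $\theta:=2\eps^{p/2}<1$, and then an integer $T\ge1$ such that
\begin{displaymath}
  \#\Gamma_n(A)\le\eps e^{sn}\qquad(n\ge T).
\end{displaymath}
Let $J(v)=\{j\ge1:f^{jT}v\in\pr A\}$, and define
\begin{displaymath}
  W_k=\bigl\{v\in\pr A:\ k\in J(v),\ \#(J(v)\cap[1,k])\ge pk/2\bigr\}.
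\end{displaymath}

We first show that $\nu(W_k)$ does not tend to zero. By Birkhoff's theorem for $f^T$, which need not be ergodic, $J(v)$ has a density for almost every $v$, and the mean of this density is $p$. So the vectors for which the density is at least $p$ form an $f^T$-invariant set of positive measure. Each of them enters $\pr A$ under $f^T$, so this set meets $\pr A$ in a set of measure $\alpha>0$. A vector $v$ in the intersection belongs to $W_k$ for all large $k\in J(v)$. Fatou's lemma gives
\begin{displaymath}
  \liminf_{l\to\infty}\frac1l\sum_{k=1}^l\nu(W_k)\ge\alpha p .
\end{displaymath}
Hence $\nu(W_k)>\kappa:=\alpha p/2$ for infinitely many $k$.

Next we count. Given $v\in W_k$, choose a lift $\tilde v\in A$. Write $J(v)\cap[1,k]=\{j_1<\dots<j_r=k\}$, and choose $\gamma_i\in\Gamma$ with $\phi^{j_iT}\tilde v\in\gamma_iA$. With $j_0=0$ and $\gamma_0=1$, we have
\begin{displaymath}
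  \gamma_{i-1}^{-1}\gamma_i\in\Gamma_{(j_i-j_{i-1})T}(A)\qquad(1\le i\le r).
\end{displaymath}
There are at most $2^k$ possible sets $\{j_1,\dots,j_r\}$, and each allows at most $\eps^re^{skT}$ values of $\gamma_r$. Since $r\ge pk/2$, the last element $\gamma_r$ takes at most $\theta^ke^{skT}$ values as $v$ ranges over $W_k$.

Finally, we use convexity as in \cite{Manning79}. Fix $\rho>0$ and partition $\pi A$ into finitely many pieces, say $q$, of diameter less than $\rho$. Sort the vectors $v\in W_k$ according to $\gamma_r$ and to the pieces containing $c_{\tilde v}(0)$ and $\gamma_r^{-1}c_{\tilde v}(kT)$. Two lifted geodesics in the same class are less than $\rho$ apart at times $0$ and $kT$, and therefore at all times in between. Thus, for infinitely many $k$,
\begin{displaymath}
  \mathcal N_\nu(kT,\rho,\kappa)\le q^2\theta^ke^{skT}.
\end{displaymath}
Now \eqref{eq:katok} gives $h_\nu(f)\le s+T^{-1}\log\theta<s$.
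\end{proof}

\begin{corollary}\label{cor:upper}
Every $f$-invariant probability $\nu$ satisfies $h_\nu(f)\le\delta$.
\end{corollary}

\begin{proof}
By \eqref{eq:decomposition} we may assume that $\nu$ is ergodic. Take $A=\Omega_D$ with $\nu(\pr A)>0$. By \eqref{eq:annulus}, $\#\Gamma_n(A)\le N(n+2D)$, so Proposition~\ref{prop:count} applies to every $s>\delta$.
\end{proof}

\subsection{The lower bound on compact invariant sets}
We concatenate group elements of nearly equal length, following the scheme of \cite{BJ97}, \cite[\S4]{OP04} and \cite[Section~3.2]{LL26}. The cones $U$ and $V$ provide the elements directly. Put
\begin{displaymath}
  \Gamma'=\{\gamma\in\Gamma:\ B(\gamma o,1)\subset V,\ B(\gamma^{-1}o,1)\subset U\}.
\end{displaymath}
The two-sided correction in the next lemma is familiar in negative curvature; see, for example, \cite{PS18}.

\begin{lemma}\label{lem:pingpong}
All but finitely many elements of $\Gamma$ lie in $F\Gamma'F^{-1}$. Every nonempty product $\gamma$ of elements of $\Gamma'$ satisfies $\gamma o\in V$ and $\gamma^{-1}o\in U$.
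\end{lemma}

\begin{proof}
Let $D=1+\max_{g\in F}|g|$. When $|\gamma|$ is large, Lemma~\ref{lem:correction} gives $g_1,g_2\in F$ with $B(\gamma o,D)\subset g_1V$ and $B(\gamma^{-1}o,D)\subset g_2U$. Then $g_1^{-1}\gamma g_2\in\Gamma'$.

Now let $\gamma\in\Gamma'$ and $y\in V\cap X$. By \ref{B1}, the segment $[\gamma^{-1}o,y]$ meets $B(o,1)$. So $[o,\gamma y]$ meets $B(\gamma o,1)$, which lies in the cone $V$, and hence $\gamma y\in V$. In the same way, $\gamma^{-1}$ maps $U\cap X$ into itself. The second assertion follows by induction on the number of factors.
\end{proof}

\begin{theorem}\label{thm:entropy}
We have $\hc=H=\delta$.
\end{theorem}

\begin{proof}
By \eqref{eq:variational} and Corollary~\ref{cor:upper}, it suffices to prove $\hc\ge\delta$. Fix $0<b<\delta$. Lemma~\ref{lem:pingpong} shows that $\sum_{\gamma\in\Gamma'}e^{-s|\gamma|}=\infty$ for $b<s<\delta$. So there are arbitrarily large integers $L\ge5$ such that at least $N(11)e^{bL}$ elements of $\Gamma'$ satisfy $L\le|\gamma|<L+1$. Among these elements, choose a maximal set $S$ whose orbit points are pairwise more than $11$ apart. Then $\#S\ge e^{bL}$.

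We associate a geodesic with each sequence $\omega\in S^\Z$. Define $g_k\in\Gamma$ by $g_0=1$ and $g_k=g_{k-1}\omega_k$, and put $x_k=g_ko$. For $i<k<j$, Lemma~\ref{lem:pingpong} gives $g_k^{-1}x_i\in U$ and $g_k^{-1}x_j\in V$. By \ref{B1}, the segment $[x_i,x_j]$ meets $B(x_k,1)$. The case $j=k+1$ shows that
\begin{displaymath}
  d(x_i,x_{k+1})\ge d(x_i,x_k)+L-2>d(x_i,x_k)+2 .
\end{displaymath}
Therefore $[x_{-j},x_j]$ visits the balls $B(x_k,1)$, $|k|<j$, in increasing order of $k$. Parametrize this segment so that it is in $B(o,1)$ at time zero, and let $j\to\infty$ along a diagonal subsequence. We obtain a complete geodesic $c_\omega$ and times $t_k$, $k\in\Z$, with
\begin{equation}\label{eq:shadowing}
  t_0=0,\qquad L-2\le t_k-t_{k-1}\le L+3,\qquad d(c_\omega(t_k),x_k)\le1 .
\end{equation}
The projection of $c_\omega$ stays in the image $M_L\subset M$ of $B(o,L+4)$. Let $K\subset T^1M$ be the set of all vectors whose complete geodesics stay in $M_L$. This set is compact and flow invariant.

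Suppose that $d(c_\omega(t),c_{\omega'}(t))\le1$ for $0\le t\le n(L+3)$. We claim that $\omega_k=\omega'_k$ for $1\le k\le n$. Use primes for the data of $\omega'$, and assume inductively that $g_{k-1}=g'_{k-1}$. Then \eqref{eq:shadowing} gives in turn
\begin{displaymath}
  |t_{k-1}-t'_{k-1}|\le3,\qquad |t_k-t'_k|\le8,\qquad d(\omega_ko,\omega'_ko)=d(x_k,x'_k)\le11 .
\end{displaymath}
So $\omega_k=\omega_k'$ by the choice of $S$, proving the claim.

It remains to pass to $M$. Let $\rho\in(0,1)$ be smaller than the injectivity radius of $M$ at every point of $M_L$, and partition $B(o,1)$ into $q$ pieces of diameter less than $\rho$. Extend each word $(\omega_1,\dots,\omega_n)\in S^n$ to a sequence in $S^\Z$. At least $(\#S)^n/q$ of the resulting geodesics start in one piece. By the claim and the intermediate value theorem, any two of them are at distance exactly $\rho$ at some time in $[0,n(L+3)]$. At that time their projections to $M$ are also at distance $\rho$. Thus $K$ contains at least $(\#S)^n/q$ vectors that are $\rho$-separated for $d_{n(L+3)}$, and
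\begin{displaymath}
  \htop(f|_K)\ge\frac{\log\#S}{L+3}\ge\frac{bL}{L+3}.
\end{displaymath}
Let $L\to\infty$ and then $b\to\delta$.
\end{proof}

\section{Maximizing measures and finiteness of the BMS measure}\label{sec:uniqueness}

We first show that a finite BMS measure has maximal entropy. We then bound the number of returns by a boundary measure, and combine this bound with Proposition~\ref{prop:count} to identify all maximizing probabilities.

\subsection{The entropy of a finite BMS measure}
We label first returns by deck transformations, as in \cite[Section~4.1]{LL26}, and estimate the atoms of the resulting partition directly.

\begin{proposition}\label{prop:existence}
If $m$ is finite, then $h_{\bar m}(f)=\delta$.
\end{proposition}

\begin{proof}
Fix $D>0$, put $Y=\pr\Omega_D$, and choose a Borel lift $v\mapsto\tilde v$ from $Y$ to $\Omega_D$. For almost every $v\in Y$, the first return time $\tau(v)$ to $Y$ under $f$ is finite. If $w=f^{\tau(v)}v$, define the label $\gamma(v)\in\Gamma$ by $\phi^{\tau(v)}\tilde v=\gamma(v)\tilde w$. Let $\cP$ be the partition, modulo null sets, into the complement of $Y$ and the level sets of the label.

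Let $p_\gamma$ be the $\bar m$-measure of the set with label $\gamma$. We have $|\gamma(v)|\le\tau(v)+2D$, and $\int_Y\tau\dd\bar m\le1$ by Kac's lemma, so $\sum_\gamma p_\gamma|\gamma|<\infty$. The elementary inequality $-p\log p\le pt+e^{-t}$, with $t=2\delta|\gamma|$, gives
\begin{displaymath}
  -\sum_\gamma p_\gamma\log p_\gamma\le2\delta\sum_\gamma p_\gamma|\gamma|+\sum_\gamma e^{-2\delta|\gamma|}<\infty .
\end{displaymath}
Thus $\cP$ has finite entropy, and so $h_{\bar m}(f)\ge\lim_n n^{-1}H_{\bar m}(\cP_n)$, where $\cP_n=\bigvee_{j=0}^nf^{-j}\cP$.

The set $Y\cap f^{-n}Y$ is a union of atoms of $\cP_n$. On such an atom $Q$, the times in $[0,n]$ of the visits to $Y$ are constant, and so are their labels. Multiplying the labels of the visits before time $n$, we get a single $\gamma$ with $\phi^n\tilde v\in\gamma\Omega_D$ for all $v\in Q$. Hence all the endpoints $\tilde v^+$ lie in
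\begin{displaymath}
  E=\{\eta\in\partial X:\beta_\eta(o,\gamma o)\ge n-2D\}.
\end{displaymath}
By conformality, $\sigma_o(E)\le e^{-\delta(n-2D)}\mass{\sigma_{\gamma o}}=e^{-\delta(n-2D)}\mass{\sigma_o}$. Then \eqref{eq:marginal} gives $\bar m(Q)\le Ce^{-\delta n}$, with $C$ independent of $n$ and $Q$. These atoms have total measure at least $2\bar m(Y)-1$, so for large $n$,
\begin{displaymath}
  H_{\bar m}(\cP_n)\ge(2\bar m(Y)-1)(\delta n-\log C).
\end{displaymath}
It follows that $h_{\bar m}(f)\ge(2\bar m(Y)-1)\delta$. Letting $D\to\infty$ gives $h_{\bar m}(f)\ge\delta$, and Corollary~\ref{cor:upper} gives equality.
\end{proof}

\subsection{Returns and rank one endpoints}
For a compact set $A\subset T^1X$, recall that
\begin{displaymath}
  \Areg=\{v^+:v\in A\cap\Reg\}.
\end{displaymath}
Since $\Reg$ is open, this set is $\sigma$-compact, hence Borel. To each return we attach a translate of $V$. Such translates give the lower bound in the rank one shadow lemma; see \cite[Proposition~2]{LP16}. We work with them instead of the full shadows because the rays that reach them automatically have rank one.

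\begin{proposition}\label{prop:shadow}
Let $A\subset T^1X$ be compact. If $\mu_o(\Areg)=0$ for some conformal density $(\mu_x)$, then $e^{-\delta n}\#\Gamma_n(A)\to0$.
\end{proposition}

\begin{proof}
Choose $D$ with $A\subset\Omega_D$, and put $R=2D+\max_{g\in F}|g|$. Let $n$ be large and $\gamma\in\Gamma_n(A)$. By \eqref{eq:annulus} and Lemma~\ref{lem:correction}, there is $g\in F$ with $B(\gamma^{-1}o,D)\subset gU$. Set $\hat\gamma=\gamma g$ and $O_\gamma=\hat\gamma V\cap\partial X$. Then
\begin{displaymath}
  B(o,D)\subset\hat\gamma U,\qquad d(\gamma o,\hat\gamma o)\le R,\qquad n-R\le|\hat\gamma|\le n+R .
\end{displaymath}
Translating \ref{B1} by $\hat\gamma$, we see that
\begin{equation}\label{eq:rays}
  \text{every ray from $B(o,D)$ to $O_\gamma$ has rank one and meets $B(\hat\gamma o,1)$.}
\end{equation}
In particular, the ray $c_\eta$ from $o$ to a point $\eta\in O_\gamma$ meets this ball at a time within $R+1$ of $n$. Therefore
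\begin{equation}\label{eq:tracking}
  d(c_\eta(n),\gamma o)\le2R+2\qquad(\eta\in O_\gamma).
\end{equation}
So no point lies in more than $N(4R+4)$ of the sets $O_\gamma$ with $\gamma\in\Gamma_n(A)$. Let $E_n$ be their union. By \eqref{eq:translate},
\begin{displaymath}
  \#\Gamma_n(A)\,e^{-\delta(n+R)}\mu_o(V)\le\sum_{\gamma\in\Gamma_n(A)}\mu_o(O_\gamma)\le N(4R+4)\,\mu_o(E_n).
\end{displaymath}
As $\mu_o(V)>0$, it suffices to show that $\mu_o(E_n)\to0$.

Suppose that $\eta\in E_n$ for infinitely many $n$. For these $n$, choose $\gamma_n\in\Gamma_n(A)$ with $\eta\in O_{\gamma_n}$, and $v_n\in A$ with $\phi^nv_n\in\gamma_nA$. By \eqref{eq:tracking} and convexity,
\begin{displaymath}
  d(c_{v_n}(t),c_\eta(t))\le D+2R+2\qquad(0\le t\le n).
\end{displaymath}
Hence an accumulation point $v\in A$ of $(v_n)$ has $v^+=\eta$. Its ray runs from $B(o,D)$ to $O_{\gamma_n}$, so $v\in\Reg$ by \eqref{eq:rays}. This proves that $\limsup_nE_n\subset\Areg$. Since $\mu_o$ is finite, $\limsup_n\mu_o(E_n)\le\mu_o(\Areg)=0$.
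\end{proof}

\subsection{Rigidity of maximizing probabilities}

\begin{theorem}\label{thm:rigidity}
If $\nu$ is an $f$-ergodic probability with $h_\nu(f)=\delta$, then $m$ is finite and $\nu^{\av}=\bar m$.
\end{theorem}

\begin{proof}
Fix $\psi\in C_c(T^1M)$, and call a vector $v\in T^1M$ \emph{typical} if
\begin{displaymath}
  \psi_n(v):=\frac1n\int_0^n\psi(\phi^tv)\dd t\longrightarrow\int\psi\dd\nu^{\av}\qquad(n\to\infty).
\end{displaymath}
We claim that $m$-almost every vector is typical.

Birkhoff's theorem for $f$ and the function $\psi_1$ shows that $\nu$-almost every vector is typical. By Poincar\'e recurrence and inner regularity, some compact set $K$ with $\nu(K)>0$ consists of typical, forward recurrent vectors. Put $A=\Omega_D\cap\pr^{-1}K$, with $D$ so large that $\pr A=K$. Since $h_\nu(f)=\delta$, Propositions~\ref{prop:count} and~\ref{prop:shadow} show that
\begin{equation}\label{eq:every}
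  \mu_o(\Areg)>0\qquad\text{for every conformal density }(\mu_x).
\end{equation}
The set $Z=\partial X\setminus\Gamma\Areg$ is Borel and $\Gamma$-invariant. If $\sigma_o(Z)$ were positive, the restrictions $\sigma_x|_Z$ would form a conformal density violating \eqref{eq:every}. So $\sigma_o(Z)=0$.

By \eqref{eq:marginal}, $\widetilde m$-almost every $w$ therefore has $w^+=v^+$ for some $v\in\Reg$ with $\pr v\in K$. Lemma~\ref{lem:asymptotic} gives $s\in\R$ such that $d_1(\phi^{t+s}\pr v,\phi^t\pr w)\to0$ as $t\to+\infty$. The vector $\pr v$ is typical, and $\psi$ is bounded and uniformly continuous for $d_1$. Hence $\pr w$ is typical, and the claim is proved.

Since $m$ is flow invariant, $\int\psi_n\dd m=\int\psi\dd m$ for all $n$. Apply the claim first to a function $\psi\ge0$ with $\int\psi\dd\nu^{\av}>0$. Fatou's lemma gives
\begin{displaymath}
  \mass m\int\psi\dd\nu^{\av}\le\int\psi\dd m<\infty ,
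\end{displaymath}
so $m$ is finite. For an arbitrary $\psi\in C_c(T^1M)$, the claim and bounded convergence now give $\int\psi\dd\bar m=\int\psi\dd\nu^{\av}$. Thus $\nu^{\av}=\bar m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The equalities $\hc=H=\delta$ are Theorem~\ref{thm:entropy}. If $m$ is finite, then $\bar m$ attains the supremum by Proposition~\ref{prop:existence}.

Conversely, let $\nu$ be a flow-invariant probability with $h_\nu(f)=\delta$, and let $\nu=\int\nu_\omega\dd\lambda(\omega)$ be its decomposition into $f$-ergodic probabilities. By Corollary~\ref{cor:upper} and \eqref{eq:decomposition}, almost every $\nu_\omega$ has entropy $\delta$. Theorem~\ref{thm:rigidity} shows that $m$ is finite and that $\nu_\omega^{\av}=\bar m$ for almost every $\omega$. Since $\nu$ is flow invariant,
\begin{displaymath}
  \nu=\nu^{\av}=\int\nu_\omega^{\av}\dd\lambda(\omega)=\bar m .\qedhere
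\end{displaymath}
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ballmann95} W.~Ballmann, \emph{Lectures on Spaces of Nonpositive Curvature}, DMV Seminar 25, Birkh\"auser, Basel, 1995.

\bibitem{BJ97} C.~J. Bishop and P.~W. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. 179 (1997), 1--39.

\bibitem{Bowen74} R.~Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory 8 (1974), 193--202.

\bibitem{CTW26} V.~Climenhaga, D.~J. Thompson and T.~Wang, \emph{Thermodynamic formalism for non-compact systems with expansivity and specification}, arXiv:2606.20405.

\bibitem{DT23} C.~Dilsavor and D.~J. Thompson, \emph{Gibbs measures for geodesic flow on CAT($-1$) spaces}, arXiv:2309.03297.

\bibitem{FSV25} A.~Florio, B.~Schapira and A.~Vaugon, \emph{Measure of maximal entropy for H-flows on non-compact manifolds}, arXiv:2512.04657.

\bibitem{Katok80} A.~Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES 51 (1980), 137--173.

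\bibitem{Knieper98} G.~Knieper, \emph{The uniqueness of the measure of maximal entropy for geodesic flows on rank $1$ manifolds}, Ann. of Math. 148 (1998), 291--314.

\bibitem{LP16} G.~Link and J.-C. Picaud, \emph{Ergodic geometry for non-elementary rank one manifolds}, Discrete Contin. Dyn. Syst. 36 (2016), 6257--6284; arXiv:1508.05854.

\bibitem{LL26} F.~Liu and X.~Liu, \emph{Measures of maximal entropy for geodesic flows on noncompact manifolds of nonpositive curvature}, arXiv:2610.37439.

\bibitem{Manning79} A.~Manning, \emph{Topological entropy for geodesic flows}, Ann. of Math. 110 (1979), 567--573.

\bibitem{OP04} J.-P. Otal and M.~Peign\'e, \emph{Principe variationnel et groupes kleiniens}, Duke Math. J. 125 (2004), 15--44.

\bibitem{PPS15} F.~Paulin, M.~Pollicott and B.~Schapira, \emph{Equilibrium states in negative curvature}, Ast\'erisque 373 (2015).

\bibitem{PS18} V.~Pit and B.~Schapira, \emph{Finiteness of Gibbs measures on noncompact manifolds with pinched negative curvature}, Ann. Inst. Fourier 68 (2018), 457--510.

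\bibitem{PU10} F.~Przytycki and M.~Urba\'nski, \emph{Conformal Fractals: Ergodic Theory Methods}, London Math. Soc. Lecture Note Ser. 371, Cambridge University Press, 2010.

\bibitem{Ricks21} R.~Ricks, \emph{The unique measure of maximal entropy for a compact rank one locally CAT(0) space}, Discrete Contin. Dyn. Syst. 41 (2021), 507--523.

\bibitem{Riquelme18} F.~Riquelme, \emph{Ruelle's inequality in negative curvature}, Discrete Contin. Dyn. Syst. 38 (2018), 2809--2825; arXiv:1601.02843.

\bibitem{Sullivan79} D.~Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979), 171--202.

\bibitem{Walters82} P.~Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics 79, Springer, New York, 1982.

\bibitem{Yang19} W.~Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. IMRN 2019, no.~23, 7259--7323.

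\end{thebibliography}
\end{document}
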